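\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spe}{Spectrum}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
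\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title[Undecidability of Bounds on Successive Minima]{Undecidability of Bounds on Successive Minima of Orders in Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which multiplicative inequalities hold between the successive minima of all orders in degree $n$ number fields? Lenstra conjectured an answer. Vemulapalli proved it when $n$ is a prime power, a product of two primes, or $12$, disproved it in every other degree, and asked what replaces it. We show that no computable description does. To every integer polynomial $f$ we attach an inequality between successive minima that holds if and only if $f$ has no rational zero. By the negative solution of Hilbert's tenth problem over $\QQ$, no algorithm decides which inequalities hold, and neither the successive minima spectrum nor its convex hull can be computed from $n$. The same construction shows that the linear inequalities satisfied by scrollar invariants of geometrically integral curves depend on the ground field, and even on its characteristic.
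\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An order in a number field is a lattice with a multiplication, and the multiplication limits how uneven the lattice can be. One would like a list of the resulting constraints in every degree. We prove that no algorithm produces such a list.

Let $\cO$ be an order in a number field $K$ of degree $n$, with complex embeddings $\sigma_1,\dots,\sigma_n$. Give $K$ the norm $|v| \coloneqq (\frac1n\sum_i |\sigma_i(v)|^2)^{1/2}$, and let
\[
1 = \lambda_0(\cO) \leq \lambda_1(\cO) \leq \dots \leq \lambda_{n-1}(\cO)
\]
be the successive minima of $\cO$. Write $\Sigma_n$ for the set of isomorphism classes of orders in degree $n$ number fields. For $\bmu = (\mu_1,\dots,\mu_{n-1}) \in \ZZ^{n-1}$, consider the inequality
\begin{equation}\label{eqn:ineq}
\lambda_1(\cO)^{\mu_1}\cdots\lambda_{n-1}(\cO)^{\mu_{n-1}} \ll 1 .
\end{equation}
We say that it \emph{holds in degree $n$} if the left side is bounded above on $\Sigma_n$.

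For example, $\lambda_{n-1} \ll \lambda_i\lambda_{n-1-i}$ holds in every degree \cite{BSTTTZ,PR}, and $\lambda_{i+j} \ll \lambda_i\lambda_j$ holds in prime degree by a theorem of Bhargava and Lenstra (see \cite{Vem}). When $n$ is a prime power, a product of two primes, or $12$, the results of Vemulapalli \cite{Vem} reduce the validity of \eqref{eqn:ineq} to explicit linear programs. Our main theorem says that nothing of this kind is possible in general.

\begin{theorem}\label{thm:undecidable}
No algorithm decides, given $n$ and $\bmu \in \ZZ^{n-1}$, whether \eqref{eqn:ineq} holds in degree $n$. Moreover, there is a fixed integer $m$ for which the problem remains undecidable when $n$ is restricted to be $m$ times a prime.
\end{theorem}

We deduce this from the recent negative solution of Hilbert's tenth problem over $\QQ$ \cite{OAI,BB}. That result is used only for Theorem~\ref{thm:undecidable} and Corollary~\ref{cor:spectrum}. Our contribution is the reduction, which we state next.

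\subsection{The successive minima spectrum}
Following \cite{Vem}, put
\[
p_{\cO} \coloneqq \big(\log_{|\Disc(\cO)|}\lambda_1(\cO),\dots,\log_{|\Disc(\cO)|}\lambda_{n-1}(\cO)\big),
\]
and let $\Spe(\Sigma_n) \subseteq \RR^{n-1}$ be the set of limit points of the multiset $\{p_\cO\}_{\cO\in\Sigma_n}$. It is shown in \cite{Vem} that this set is a finite union of rational polytopes. Lenstra conjectured an explicit list of polytopes, indexed by the ordered factorizations of $n$. Vemulapalli proved that his list is correct exactly in the degrees named above, and asked for the spectrum in the remaining degrees. It turns out that this question contains every Diophantine equation over $\QQ$.

\begin{theorem}\label{thm:universal}
Given a polynomial $f$ with integer coefficients, in any number of variables, one can compute an integer $n$, a point $\bx \in \QQ^{n-1}$, and a vector $\bmu \in \ZZ^{n-1}$ for which the following are equivalent:
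\begin{enumerate}
\item $f$ has a rational zero;
\item $\bx \in \Spe(\Sigma_n)$;
\item $\bx$ lies in the convex hull of $\Spe(\Sigma_n)$;
\item the inequality \eqref{eqn:ineq} fails in degree $n$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:spectrum}
No algorithm, on input $n$, lists rational polytopes whose union is $\Spe(\Sigma_n)$. The same is true for the convex hull of $\Spe(\Sigma_n)$.
\end{corollary}

The bounds of \cite{Vem} are proved with a field analogue of Kneser's theorem on sumsets in abelian groups, and Lenstra's polytopes can all be realized by monomial bases in composita of cyclic fields. So one might hope to repair Lenstra's conjecture by allowing every configuration that occurs in an abelian field. This also fails, even after taking convex hulls.

\begin{theorem}\label{thm:abelian}
There exist $n$ and $\bmu$ such that \eqref{eqn:ineq} holds for the orders in abelian number fields of degree $n$, with a constant independent of the field, but fails in degree $n$.
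\end{theorem}

The degrees we construct are very large, and the orders violating our inequalities have growing index in a fixed ring of integers. Our results leave the following open.

\begin{question}
What is $\Spe(\Sigma_{18})$? Is the validity of \eqref{eqn:ineq} undecidable for maximal orders?
\end{question}

\subsection{Scrollar invariants of curves}
Let $\Bbbk$ be a field. A \emph{degree $n$ cover over $\Bbbk$} will mean a finite morphism $\pi\colon C\to\PP^1_\Bbbk$ of degree $n$, where $C$ is a geometrically integral curve. We allow $C$ to be singular, just as we allow orders to be nonmaximal. The \emph{scrollar invariants} of $\pi$ are the integers $0=e_0<e_1\leq\dots\leq e_{n-1}$ with $\pi_*\cO_C\simeq\bigoplus_i\cO_{\PP^1}(-e_i)$.

\begin{theorem}\label{thm:curves}
Given a projective scheme $X$ over $\ZZ$, one can compute $n$ and $\bmu\in\ZZ^{n-1}$ with the following property. For every field $\Bbbk$, the inequality
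\[
\mu_1e_1+\dots+\mu_{n-1}e_{n-1}\leq 0
\]
holds for all degree $n$ covers over $\Bbbk$ if and only if $X(\Bbbk)=\emptyset$.
\end{theorem}

\begin{example}
The conic $x^2+y^2+z^2=0$ gives an inequality that holds over $\RR$ and fails over $\CC$. The scheme $\PP^1_{\ZZ/N\ZZ}$ gives an inequality that fails exactly when the characteristic of $\Bbbk$ is a prime dividing $N$.
\end{example}

\subsection{Incidence problems in field extensions}
All of these theorems pass through the following notion.

\begin{definition}\label{def:incidence}
An \emph{incidence problem} $\Pi$ of degree $m\geq 2$ consists of:
\begin{enumerate}
\item a finite set of symbols $V$, each with a prescribed dimension $1\leq\dim V\leq m$;
\item a list of inclusions $V\subset W$ between symbols with $\dim V<\dim W$;
\item a distinguished set of symbols, called \emph{field symbols}.
\end{enumerate}
Let $M/L$ be a field extension of degree $m$. A \emph{solution of $\Pi$ in $M/L$} assigns to each symbol an $L$-subspace of $M$ that contains $1$ and has the prescribed dimension, so that the listed inclusions hold and the field symbols go to subfields.
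\end{definition}

The first half of our reduction turns an incidence problem into a single inequality. It is stated in terms of the \emph{profiles} of a field extension (Definition~\ref{def:weight}), which are a common model for logarithms of successive minima and for scrollar invariants.

\begin{theorem}\label{thm:to-inequality}
Given an incidence problem $\Pi$ of degree $m$, one can compute a prime $\ell>m$ and vectors $\bz,\bmu\in\ZZ^{n-1}$, where $n=m\ell$, such that $\bz$ has positive entries, $\bmu\cdot\bz>0$, and for every field extension $K/L$ of degree $n$ the following are equivalent:
\begin{enumerate}
\item $\Pi$ has a solution in some degree $m$ subextension of $K/L$;
\item $\bz$ is a profile of $K/L$;
\item some profile $\by$ of $K/L$ satisfies $\bmu\cdot\by>0$.
\end{enumerate}
\end{theorem}

The second half turns a system of equations into an incidence problem.

\begin{theorem}\label{thm:to-incidence}
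Let $X\subseteq\PP^{d-1}_\ZZ$, with $d\geq2$, be cut out by $c$ quadratic forms. One can compute an integer $\nu$, depending only on $d$ and $c$, and an incidence problem $\Pi_X$ of degree $\nu!$, such that for every field $L$:
\begin{enumerate}
\item if $X(L)\neq\emptyset$, then $\Pi_X$ has a solution in every Galois extension of $L$ with group $S_\nu$;
\item if $\Pi_X$ has a solution in some extension $M/L$ of degree $\nu!$, then $X(L)\neq\emptyset$ and $M/L$ is not an abelian Galois extension.
\end{enumerate}
\end{theorem}

Here is the main obstacle, and the idea that removes it. An incidence problem cannot require two subspaces to be different, and it cannot prescribe a Galois group. So it tends to have degenerate solutions. If there are no field symbols, the members of a single flag give a solution. If there are only field symbols and the obvious divisibilities hold, the subfields of a cyclic extension give a solution. To encode equations, we must force some elements to be linearly independent in \emph{every} solution.

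We do this with divisibility. Suppose $F_1,F_2\subseteq E\subseteq E'$ are fields, and $\xi,\eta$ lie in a subspace that contains $E$ with codimension one. Suppose that the degree of $\xi$ over $F_1$ has a prime factor $p\nmid[E:F_1]$, and the degree of $\eta$ over $F_2$ has a prime factor $q\nmid[E':F_2]$. Then $\xi\notin E$, so $\eta\in E+L\xi$. Also $\eta\notin E'$, and therefore $\xi\notin E'$. This conclusion holds even when $p$ divides $[E':F_1]$. In our application the degrees are indices of Young subgroups of $S_\nu$. A solution is free to choose the primes $p$ and $q$, so we use Ramsey's theorem and a lemma on binomial coefficients to handle all of its choices at once.

\subsection{Previous work}
The closest work is \cite{Vem}, from which we take the spectrum, the dictionary between orders and flags of subspaces, and the inequalities in Lemma~\ref{lem:kneser}. Those inequalities rest on the linear Kneser theorem of Hou, Leung, and Xiang \cite{HLX} and of Bachoc, Serra, and Z\'emor \cite{BSZ}. For smooth curves, Vakil and Vemulapalli \cite{VV} ask which scrollar invariants occur, and remark that once imprimitive covers are allowed, a precise conjecture in general degree seems intractable. Frengley and Vemulapalli \cite{FV5,FV6} treat degrees $5$ and $6$.

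Encoding equations by configurations of subspaces goes back to von Staudt. It underlies the universality theorems of Mn\"ev \cite{Mnev} and Vakil \cite{Vak}, and Sturmfels's theorem that realizability of matroids over $\QQ$ is equivalent to Hilbert's tenth problem over $\QQ$ \cite{Stu}. In a matroid, independence is part of the data, whereas here it has to be forced. Lemma~\ref{lem:quadrics} is a variant of Reineke's realization of projective varieties as quiver Grassmannians \cite{Rei}. The undecidability of Hilbert's tenth problem over $\QQ$ was announced by OpenAI \cite{OAI}; we use the form proved by Bhargava and Burungale \cite{BB}.

\subsection{Outline}
Section~\ref{sec:weights} defines profiles and relates them to successive minima. Section~\ref{sec:inequality} proves Theorem~\ref{thm:to-inequality}, and Section~\ref{sec:incidence} proves Theorem~\ref{thm:to-incidence}; these two sections can be read independently. Section~\ref{sec:orders} combines them to prove the results on orders, and Section~\ref{sec:curves} proves Theorem~\ref{thm:curves}. Throughout, $[n]\coloneqq\{0,\dots,n-1\}$, and the product $UV$ of two subspaces is the span of the products of their elements.

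\section{Weights on field extensions}\label{sec:weights}

This section recasts the flag formalism of \cite{Vem} in a form that works over any field. We include the short proofs. Let $K/L$ be a field extension of degree $n$.

\begin{definition}\label{def:weight}
A \emph{weight} on $K/L$ is a function $w\colon K\to\RR_{\geq0}$ that vanishes on $L$ and satisfies
\[
w(u+v)\leq\max\{w(u),w(v)\},\qquad w(uv)\leq w(u)+w(v).
\]
For $\rho\geq0$, the set $K_{\leq\rho}\coloneqq\{v : w(v)\leq\rho\}$ is an $L$-subspace. For $i\in[n]$, let $y_i$ be the least $\rho$ with $\dim_LK_{\leq\rho}>i$, so that $y_0=0$. The \emph{profile} of $w$ is $\by=(y_1,\dots,y_{n-1})$. A \emph{profile of $K/L$} is the profile of some weight.
\end{definition}

Given a basis $\cB=\{1=v_0,\dots,v_{n-1}\}$ of $K/L$, write $v_iv_j=\sum_kc_{ij}^kv_k$. Let $\Cone(\cB)\subseteq\RR^{n-1}$ be defined by
\begin{equation}\label{eqn:cone}
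0=y_0\leq y_1\leq\dots\leq y_{n-1},\qquad y_k\leq y_i+y_j\ \text{ whenever } c_{ij}^k\neq0.
\end{equation}

\begin{lemma}\label{lem:cones}
The set of profiles of $K/L$ is the union of the cones $\Cone(\cB)$.
\end{lemma}
\begin{proof}
Given a weight with profile $\by$, choose $\cB$ so that every $K_{\leq\rho}$ is spanned by an initial segment of $\cB$. Then $w(\sum c_iv_i)=\max\{y_i:c_i\neq0\}$ for nonzero elements, and \eqref{eqn:cone} follows. Conversely, if $\by\in\Cone(\cB)$, this formula defines a weight with profile $\by$.
\end{proof}

\begin{lemma}\label{lem:orders}
Let $K$ be a number field of degree $n$.
\begin{enumerate}
\item For every order $\cO\subseteq K$, the vector $\big(\log(\sqrt n\,\lambda_i(\cO))\big)_{1\leq i<n}$ is a profile of $K/\QQ$.
\item If $\bz\in\ZZ^{n-1}$ is a nonzero profile of $K/\QQ$, then $\bz/(2\sum_iz_i)\in\Spe(\Sigma_n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
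(1) Choose linearly independent $v_i\in\cO$ with $v_0=1$ and $|v_i|=\lambda_i$. An element of $\cO$ of length less than $\lambda_k$ lies in the span of $v_0,\dots,v_{k-1}$. So if $c_{ij}^k\neq0$ with $i,j,k\geq1$, then
\[
\sqrt n\,\lambda_k\leq\sqrt n\,|v_iv_j|\leq(\sqrt n\,\lambda_i)(\sqrt n\,\lambda_j).
\]
The other conditions in \eqref{eqn:cone} are immediate.

(2) Choose $\cB$ with $\bz\in\Cone(\cB)$. After multiplying $v_1,\dots,v_{n-1}$ by a common integer, we may assume that all $c_{ij}^k$ are integers. For each integer $T\geq1$, the lattice $\cO_T\coloneqq\bigoplus_i\ZZ T^{z_i}v_i$ is an order, by \eqref{eqn:cone}. As $T\to\infty$, we have $\lambda_i(\cO_T)\asymp T^{z_i}$ and $|\Disc(\cO_T)|\asymp T^{2\sum z_i}$.
\end{proof}

We use the linear Kneser theorem \cite{HLX,BSZ} in the following form. If $I,J\subseteq K$ are nonzero $L$-subspaces and $H$ is the field $\{v\in K:vIJ\subseteq IJ\}$, then
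\begin{equation}\label{eqn:kneser}
\dim_LIJ\geq\dim_LHI+\dim_LHJ-[H:L].
\end{equation}
By \cite{BSZ}, no separability hypothesis is needed.

\begin{lemma}[cf.\ {\cite[Theorem 1.2]{Vem}}]\label{lem:kneser}
Suppose $n=m\ell$ with $\ell$ prime. If $m\mid i$ and $i+j<\ell$, then every profile of $K/L$ satisfies $y_{i+j}\leq y_i+y_j$.
\end{lemma}
\begin{proof}
Take $I=K_{\leq y_i}$ and $J=K_{\leq y_j}$. Since $IJ\subseteq K_{\leq y_i+y_j}$, it suffices to show that $\dim_L IJ>i+j$. Suppose not. Then $h\coloneqq[H:L]\leq\dim_LIJ<\ell$, so $h$ divides $m$ and hence $i$. As $\dim_LHI$ is a multiple of $h$ exceeding $i$, it is at least $i+h$. Now \eqref{eqn:kneser} gives $\dim_LIJ\geq i+j+1$, a contradiction.
\end{proof}

\section{From incidence problems to inequalities}\label{sec:inequality}

In this section we prove Theorem~\ref{thm:to-inequality}. Fix an incidence problem $\Pi$ of degree $m$. We will divide the $n=m\ell$ coordinates into $\ell$ blocks of length $m$, and let each block record one subspace of a degree $m$ subfield.

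\subsection{Constructing $\bz$ and $\bmu$}
Identify an integer $d\geq0$ with the set of positions of the $1$'s in its binary expansion, and write $\#d$ for the size of this set. If $d$ and $e$ are disjoint, then $d+e$ is their union. Otherwise $\#(d+e)\leq\#d+\#e-1$.

Form a set with one element $*$, one element $V$ for each symbol $V$ of $\Pi$, and two further elements $V',V''$ for each field symbol $V$. Identify this set with $[g]$, and put $h\coloneqq g+4$. Introduce two new symbols $\mathsf L$ and $\mathsf M$, of dimensions $1$ and $m$. Label the finite subsets of $\ZZ_{\geq0}$ as follows.
\begin{itemize}
\item The empty set and all singletons have label $\mathsf L$.
\item For each symbol $V$ of $\Pi$, the set $\{*,V\}$ has label $V$.
\item For each inclusion $V\subset W$, the set $\{V,W\}$ has label $\mathsf L$, and $\{*,V,W\}$ has label $W$.
\item For each field symbol $V$, all subsets of $\{*,V,V',V''\}$ of size at least $2$ have label $V$.
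\item If $i\leq h$, $j\in\{h+1,h+2\}$, and $i\equiv j\pmod 2$, then $\{i,j\}$ has label $\mathsf L$.
\item Every other set has label $\mathsf M$.
\end{itemize}
Let $k_d$ be the dimension of the label of $d$. The fifth rule will be used only in Lemma~\ref{lem:face}.

Say that a family of subspaces $U_d$ of a degree $m$ extension $M/L$ is \emph{admissible} if $1\in U_d$, $\dim_LU_d=k_d$, and $U_dU_e\subseteq U_{d+e}$ whenever $d$ and $e$ are disjoint.

\begin{lemma}\label{lem:labels}
If $\Pi$ has a solution in $M/L$, then there is an admissible family $(U_d)_{d\geq0}$ in $M$. If there is an admissible family $(U_d)_{d<2^g}$ in $M$, then $\Pi$ has a solution in $M/L$.
\end{lemma}
\begin{proof}
Given a solution, send $\mathsf L$ to $L$ and $\mathsf M$ to $M$, and let $U_d$ be the space assigned to the label of $d$. The product condition is trivial if $d+e$ has label $\mathsf M$. If $d+e\subseteq\{*,V,V',V''\}$ for a field symbol $V$, it holds because $V$ is assigned a field. In the remaining cases one of $U_d,U_e$ equals $L$, and the other is contained in $U_{d+e}$.

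Conversely, in an admissible family we have $U_d\subseteq U_e$ whenever $d\subseteq e$, with equality if the labels agree. Assign $U_{\{*,V\}}$ to $V$. For an inclusion $V\subset W$, we have $U_{\{*,V\}}\subseteq U_{\{*,V,W\}}=U_{\{*,W\}}$. For a field symbol $V$, the spaces $U_{\{*,V\}}$, $U_{\{V',V''\}}$, and $U_{\{*,V,V',V''\}}$ coincide. So $U_{\{*,V\}}$ is closed under multiplication, and is a field.
\end{proof}

Choose a prime $\ell>2^{h+3}m$ and set $n\coloneqq m\ell$. For $d\in[\ell]$ and $k\in[m]$, define
\[
z_{dm+k}\coloneqq\begin{cases}\ell d+\#d&\text{if }k<k_d,\\ \ell d+\#d+1&\text{if }k\geq k_d.\end{cases}
\]
This sequence is nondecreasing and bounded by $\ell^2$. It begins with $z_0=0$ and $z_1=\dots=z_{m-1}=1$.

Next, consider the linear forms
\begin{equation}\label{eqn:forms}
y_{i+1}-y_i\quad(0\leq i<n-1),\qquad\qquad y_i+y_j-y_{i+j}\quad(m\mid i,\ i+j<\ell),
\end{equation}
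where $y_0=0$. By Lemma~\ref{lem:kneser}, they are nonnegative on every profile of every degree $n$ extension. Let $\Phi$ be the sum of those forms in \eqref{eqn:forms} that vanish at $\bz$, and define $\bmu$ by
\[
\bmu\cdot\by\coloneqq y_1-3^n\Phi(\by).
\]
Then $\bmu\cdot\bz=1$.

\subsection{Producing a weight from a solution}

\begin{proposition}\label{prop:produce}
If $\Pi$ has a solution in $M/L$ and $[K:M]=\ell$, then $\bz$ is a profile of $K/L$.
\end{proposition}
\begin{proof}
Write $K=M(\tau)$, and take an admissible family $(U_d)_{d\geq0}$. For $u\in M$, let $\chi_d(u)$ be $0$ if $u\in U_d$ and $1$ otherwise. Put $w(0)\coloneqq0$ and
\[
w\Big(\sum_{d\in[\ell]}u_d\tau^d\Big)\coloneqq\max_{u_d\neq0}\big(\ell d+\#d+\chi_d(u_d)\big).
\]
This function vanishes on $L$ and satisfies the inequality for sums. So it suffices to check the inequality for products on nonzero elements $u\tau^d$ and $v\tau^e$. If $d+e\geq\ell$, it holds because $w\leq\ell^2$ everywhere. If $d+e<\ell$ and $d,e$ are not disjoint, it holds because $\#(d+e)+1\leq\#d+\#e$. If $d+e<\ell$ and $d,e$ are disjoint, it holds because $\chi_{d+e}(uv)\leq\chi_d(u)+\chi_e(v)$. Thus $w$ is a weight, and its profile is $\bz$.
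\end{proof}

\subsection{Recovering a solution from a weight}
We first show that the equation $\Phi=0$ determines the relevant part of a profile up to one parameter, and forces that parameter to be large.

\begin{lemma}\label{lem:face}
Let $\by$ be a profile of a degree $n$ extension with $\Phi(\by)=0$ and $y_1=1$. There is a real number $\gamma\geq g+3$ such that, for all $d\leq2^h$ and $k\in[m]$,
\[
y_{dm+k}=\begin{cases}\gamma d+\#d&\text{if }k<k_d,\\ \gamma d+\#d+1&\text{if }k\geq k_d.\end{cases}
\]
\end{lemma}
\begin{proof}
Every form in \eqref{eqn:forms} that vanishes at $\bz$ also vanishes at $\by$. Put $\beta_d\coloneqq y_{dm}$. Below we use only blocks $d<2^{h+3}$, so all indices are less than $\ell$.

The forms $y_{i+1}-y_i$ give $y_1=\dots=y_{m-1}=1$, and $y_{dm+k}=\beta_d$ for $k<k_d$. The forms $y_{dm}+y_k-y_{dm+k}$ give $y_{dm+k}=\beta_d+1$ for $k\geq k_d$. The forms $y_{dm}+y_{em}-y_{(d+e)m}$ give
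\begin{equation}\label{eqn:additive}
\beta_{d+e}=\beta_d+\beta_e\quad\text{for disjoint }d,e.
\end{equation}

Fix $i<h$. Choose $j\in\{h+1,h+2\}$ with $j\equiv i+1\pmod2$, and put $d=2^i+2^j$ and $d'=2^{i+1}+2^j$. Then $k_d=m$ and $k_{d'}=1$. Hence the form $y_{2^im}+y_{dm+1}-y_{d'm+1}$ vanishes at $\bz$, and so $\beta_{2^i}+\beta_d=\beta_{d'}+1$. By \eqref{eqn:additive}, this says that
\[
\beta_{2^{i+1}}-1=2(\beta_{2^i}-1).
\]
With $\gamma\coloneqq\beta_1-1$, we obtain $\beta_{2^i}=2^i\gamma+1$ for $i\leq h$, and then $\beta_d=\gamma d+\#d$ for $d\leq2^h$. Finally, the inequality $\beta_{2^h}\geq\beta_{2^h-1}$ gives $\gamma\geq h-1=g+3$.
\end{proof}

\begin{proposition}\label{prop:recover}
Let $K/L$ have degree $n$, and suppose it has a weight $w$ whose profile satisfies $\Phi(\by)=0$ and $y_1>0$. Then $\Pi$ has a solution in a degree $m$ subextension of $K/L$.
\end{proposition}
\begin{proof}
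Scale $w$ so that $y_1=1$. Let $\gamma$ be as in Lemma~\ref{lem:face}, and write $\beta_d=\gamma d+\#d$. For $d<2^g$ we have
\[
\beta_d+1\leq\gamma d+g+1<\gamma(d+1)\leq\beta_{d+1}.
\]
Therefore the space $N_d\coloneqq K_{\leq\beta_d+1}$ has dimension $(d+1)m$, and it consists exactly of the elements of weight less than $\gamma(d+1)$. Put $N_{-1}\coloneqq0$.

\noindent\textbf{Claim: $M\coloneqq N_0$ is a field of degree $m$.}
A product of two elements of $N_0$ has weight at most $2<\gamma$, so it lies in $N_0$.

For $i\in[g]$, choose $\tau_i\in K$ of weight $\beta_{2^i}$. Then $\tau_i\in N_{2^i}\setminus N_{2^i-1}$. In particular $\tau\coloneqq\tau_0$ is not in $M$, so it has degree $\ell$ over $M$.

\noindent\textbf{Claim: $N_d=M\oplus M\tau\oplus\dots\oplus M\tau^d$ for $d<2^g$.}
If $1\leq d<2^g$, the elements of $\tau N_{d-1}$ have weight at most $\gamma d+g+2<\gamma(d+1)$. So $N_{d-1}+\tau N_{d-1}\subseteq N_d$. The claim follows by induction and a comparison of dimensions.

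Thus $\tau_i$ is a polynomial in $\tau$ over $M$ of degree exactly $2^i$. For $d<2^g$, put $t_d\coloneqq\prod_{i\in d}\tau_i$. This is a polynomial in $\tau$ of degree exactly $d$, so $N_d=N_{d-1}\oplus Mt_d$. Also $w(t_d)\leq\beta_d$. Define
\[
U_d\coloneqq\{u\in M:w(ut_d)\leq\beta_d\}.
\]
Then $1\in U_d$. The space $K_{\leq\beta_d}$ lies between $N_{d-1}$ and $N_d$ and has dimension $dm+k_d$, so $\dim_LU_d=k_d$. For disjoint $d,e$ we have $t_dt_e=t_{d+e}$ and $\beta_d+\beta_e=\beta_{d+e}$, so $U_dU_e\subseteq U_{d+e}$. The family $(U_d)_{d<2^g}$ is admissible, and Lemma~\ref{lem:labels} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:to-inequality}]
Proposition~\ref{prop:produce} gives $(1)\Rightarrow(2)$, and $\bmu\cdot\bz=1$ gives $(2)\Rightarrow(3)$.

Assume (3). By Lemma~\ref{lem:cones}, the functional $\bmu$ is positive somewhere on some $\Cone(\cB)$. This cone is pointed and polyhedral, so $\bmu$ is positive on one of its extreme rays. That ray is cut out by $n-2$ independent linear forms from \eqref{eqn:cone}, whose coefficient vectors are integral and have length at most $\sqrt5$. By Cramer's rule and Hadamard's inequality, the ray contains a nonzero integer vector $\by$ with entries less than $3^n$. This vector is a profile, so $\Phi(\by)$ is a nonnegative integer. Since $y_1>3^n\Phi(\by)$, we must have $\Phi(\by)=0$ and $y_1>0$. Now Proposition~\ref{prop:recover} gives (1).
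\end{proof}

\section{From equations to incidence problems}\label{sec:incidence}

In this section we prove Theorem~\ref{thm:to-incidence}. We first express the points of $X$ in terms of a projective frame. We then build an incidence problem in which every solution contains such a frame.

\subsection{Encoding $X$ by subspaces}
Write $\ep_i$ for standard basis vectors. For a direct summand $W\subseteq\ZZ^r$ and a field $L$, put $W_L\coloneqq W\otimes L\subseteq L^r$. Call a submodule of $\ZZ^r$ a \emph{graph} if it projects isomorphically onto a coordinate submodule. Graphs are direct summands.

\begin{lemma}\label{lem:quadrics}
Let $X$ be as in Theorem~\ref{thm:to-incidence}, and put $r\coloneqq d^2+\binom d2+c$. One can compute graphs $W_0,\dots,W_{d+1}\subseteq\ZZ^r$, each of rank at least $2$, such that the following holds for every field $L$. Any choice of nonzero vectors $w_i\in(W_i)_L$ spans a space of dimension at least $d$, and some choice spans a space of dimension exactly $d$ if and only if $X(L)\neq\emptyset$.
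\end{lemma}
\begin{proof}
Let $\psi$ be the linear map on $\ZZ^d\otimes\ZZ^d$ whose components at $(t_{ij})$ are the differences $t_{ij}-t_{ji}$ for $i<j$, together with $\sum_{i\leq j}q_{ij}t_{ij}$ for each quadric $\sum_{i\leq j}q_{ij}x_ix_j$ defining $X$. Identify $\ZZ^r$ with the direct sum of the source and target of $\psi$. Put
\[
W_i\coloneqq\ep_i\otimes\ZZ^d\quad(i\in[d]),\qquad W_d\coloneqq(\ep_0+\dots+\ep_{d-1})\otimes\ZZ^d,\qquad W_{d+1}\coloneqq\{(t,\psi(t))\}.
\]
The vectors $w_0,\dots,w_{d-1}$ are always independent. If $x\in L^d$ represents a point of $X$, then the vectors $\ep_i\otimes x$, $(\sum_i\ep_i)\otimes x$, and $x\otimes x$ are an allowed choice, and they span $L^d\otimes x$.

Conversely, suppose the span has dimension $d$, so that $w_0,\dots,w_{d-1}$ is a basis of it. Write $w_d=(\sum_i\ep_i)\otimes x$. Expanding $w_d$ in this basis shows that each $w_i$ with $i<d$ is a multiple of $\ep_i\otimes x$. Hence $w_{d+1}=x'\otimes x$ with $x'\neq0$ and $\psi(x'\otimes x)=0$. The symmetry equations make $x'$ proportional to $x$, and the remaining equations say that $x\in X(L)$.
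\end{proof}

The next lemma is von Staudt's construction, arranged to be independent of the characteristic.

\begin{lemma}\label{lem:staudt}
Given finitely many graphs in $\ZZ^r$, with $r\geq3$, one can compute a finite set $\cW_0$ of direct summands that contains them and has the following property. Let $L$ be a field, and let $W\mapsto W^*$ be an inclusion-preserving map from $\cW_0$ to subspaces of $L^r$ with $\dim W^*=\rk W$. If $W^*=W_L$ for the lines $\la\ep_i\ra$ with $i\in[r]$ and $\la\ep_0+\ep_i\ra$ with $0<i<r$, all of which belong to $\cW_0$, then $W^*=W_L$ for all $W\in\cW_0$.
\end{lemma}
\begin{proof}
Suppose $W$ is the sum or the intersection of $W'$ and $W''$, and that the same relation holds between $W_L$, $W'_L$, and $W''_L$ for every $L$. If all three are in $\cW_0$ and the conclusion holds for $W'$ and $W''$, then it holds for $W$, by inclusion and dimension. So it suffices to reach every graph from the given lines by finitely many such steps. We then take for $\cW_0$ the given lines and all modules used on the way.

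Change the sign of $\ep_0$, and write $[i,j;a]\coloneqq\la\ep_i-a\ep_j\ra$. We start with $[0,i;1]=[i,0;1]$ and the lines $\la\ep_i\ra$. For distinct $i,j,k$, the following identities hold over $\ZZ$ and over every field:
\begin{align*}
[i,k;1]&=\big([i,j;1]+[j,k;1]\big)\cap\la\ep_i,\ep_k\ra,\\
[i,j;a+1]&=\Big(\big(([i,j;a]+\la\ep_k\ra)\cap([i,k;1]+\la\ep_j\ra)\big)+[j,k;1]\Big)\cap\la\ep_i,\ep_j\ra,\\
[i,j;a-1]&=\Big(\big(([i,j;a]+[j,k;1])\cap([i,k;1]+\la\ep_j\ra)\big)+\la\ep_k\ra\Big)\cap\la\ep_i,\ep_j\ra.
\end{align*}
The inner intersections are spanned by $\ep_i-a\ep_j-\ep_k$ and $\ep_i-(a-1)\ep_j-\ep_k$, respectively, and every module that appears is a direct summand. So we reach $[i,j;a]$ for all $a\in\ZZ$. If $v\in\ZZ^r$ has $v_i=1$, then $\la v\ra$ is the intersection over $j\neq i$ of the hyperplanes $[i,j;-v_j]+\sum_{k\neq i,j}\la\ep_k\ra$. Finally, a graph is the sum of the lines of this kind lying above the standard basis vectors of its coordinate submodule. These last intersections and sums are also direct summands compatible with every $L$.
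\end{proof}

\subsection{A lemma on binomial coefficients}
Recall Lucas's theorem: a prime $p$ does not divide $\binom aN$ if and only if each base $p$ digit of $N$ is at most the corresponding digit of $a$.

\begin{lemma}\label{lem:primes}
For every $r\geq1$ there are distinct primes $p_1,p_2,p_3,q_1,q_2$ with the following property. Put
\[
a\coloneqq p_1p_2p_3,\qquad b\coloneqq q_1q_2,\qquad\kappa\coloneqq r(p_1+p_2+p_3).
\]
For all primes $p\mid a$ and $q\mid b$, there is an integer $N$ with $2\leq N\leq\min\{a-\kappa,b\}$ such that
\[
p\nmid\binom aN\qquad\text{and}\qquad q\nmid\binom bN\prod_{i\in[\kappa]}(a-N-i).
\]
\end{lemma}
\begin{proof}
Let $T$ be a large integer. Choose the $p_i$ among the primes in $(T^{10},2T^{10})$ and the $q_i$ among the primes in $(T^{15},2T^{15})$, uniformly and independently. Write $\{x\}$ for the fractional part of $x$, and $\|x\|$ for its distance to $\ZZ$.

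\noindent\textbf{Part A: choosing the primes.}
We claim that, with probability tending to $1$, the five primes are distinct and all $p\mid a$ and $q\mid b$ satisfy
\begin{gather}
\{a/p^2\},\ \{a/p^3\},\ \{b/q^2\},\ \{a/q\}\ >\ 1/T,\label{eqn:digits}\\
\|jq/p\|>1/T^2\quad\text{for }1\leq j\leq T.\label{eqn:approx}
\end{gather}
By Chebyshev's estimates, the two intervals contain $\gg T^{10}/\log T$ and $\gg T^{15}/\log T$ primes. In particular the primes are distinct with probability tending to $1$.

Fix $p$. If $\{a/p^2\}\leq1/T$ or $\{a/p^3\}\leq1/T$, then the integer $a/p<4T^{20}$ lies in a proportion $O(1/T)$ of the residue classes modulo $p^2$. This leaves $O(T^{19})$ values. Each value arises from at most two ordered pairs of primes, so the probability is $O((\log T)^2/T)$. Similarly, for fixed $q$, the last two conditions in \eqref{eqn:digits} exclude $O(T^{14})$ values of the prime $b/q$ and $O(T^{29})$ values of $a$. They fail with probability $O((\log T)^3/T)$. For fixed $p$ and $j$, condition \eqref{eqn:approx} excludes $O(p/T^2)$ classes of $q$ modulo $p$. Summing over $j$, it fails with probability $O((\log T)/T)$. This proves the claim. Fix such primes, and fix $p\mid a$ and $q\mid b$.

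\noindent\textbf{Part B: there is $1\leq j\leq T^3$ with $\{jq/p\}\leq1/T$.}
Dirichlet's approximation theorem gives $1\leq j_0\leq T$ with $\delta\coloneqq\|j_0q/p\|\leq1/T$. If $\{j_0q/p\}=\delta$, take $j=j_0$. Otherwise $j_0q/p\equiv-\delta\pmod1$, and we take $j=j_0\lfloor1/\delta\rfloor$. Then $\{jq/p\}=1-\delta\lfloor1/\delta\rfloor<\delta$, and $j\leq T^3$ by \eqref{eqn:approx}.

\noindent\textbf{Part C: the integer $N\coloneqq jpq$ works.}
We have $N\leq4T^{28}$, $\kappa\leq6rT^{10}$, and $a,b>T^{30}$, so $N$ is in the required range.

Write $jq=up+v$ with $0\leq v<p$. Then $u\leq2T^8$ and $v\leq p/T$, so both are at most $\lfloor p/T\rfloor$. By \eqref{eqn:digits}, the last two base $p$ digits of $a/p$ are at least $\lfloor p/T\rfloor$. Lucas's theorem gives $p\nmid\binom aN$.

Likewise $jp\leq2T^{13}$, while the last base $q$ digit of $b/q$ exceeds $q/T>T^{14}$. So $q\nmid\binom bN$. Finally, $q\mid N$, and the remainder of $a$ modulo $q$ exceeds $q/T>\kappa$. So $q$ divides none of the numbers $a-N-i$ with $i\in[\kappa]$.
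\end{proof}

\subsection{Constructing $\Pi_X$}
Let $r$ and $W_0,\dots,W_{d+1}$ be as in Lemma~\ref{lem:quadrics}, and let $\cW_0$ be the set that Lemma~\ref{lem:staudt} attaches to these graphs. Let $a,b,\kappa$ be as in Lemma~\ref{lem:primes}; they can be found from $r$ by a search. By Ramsey's theorem and the Chinese remainder theorem, we can compute an integer $\nu$ such that:
\begin{itemize}
\item every coloring of the $(b-1)$-element subsets of a $(\nu-\kappa)$-element set with $2^\kappa$ colors has a monochromatic set of size $a+b$;
\item $\nu\equiv a-1\pmod{a^b}$ and $\nu\equiv b-1\pmod{b^a}$.
\end{itemize}
For a prime $p\mid a$, the last $b$ digits of $\nu-a$ in base $p$ all equal $p-1$, and similarly with $a$ and $b$ exchanged. So for all primes $p\mid a$ and $q\mid b$ and all $0\leq N\leq\min\{a,b\}$,
\begin{equation}\label{eqn:outside}
p\nmid\binom{\nu-a}{b-N}\qquad\text{and}\qquad q\nmid\binom{\nu-b}{a-N}.
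\end{equation}

Let $\Omega$ be a set of size $\nu$, let $G\coloneqq\Sym(\Omega)$, and fix $\Delta\subseteq\Omega$ of size $\kappa$. Write $G_A$ for the setwise stabilizer of $A\subseteq\Omega$, and $H_s$ for the stabilizer of a point $s$ in a subgroup $H$. For $S\subseteq\Delta$, put $\ep_S\coloneqq\sum_{s\in S}\ep_s\in\ZZ^\Delta$. An injection $\iota\colon[r]\to\Delta$ induces an embedding $\ZZ^r\to\ZZ^\Delta$, also written $\iota$. Let $\cW$ be the finite set of direct summands of $\ZZ^\Delta$ consisting of all $\iota W$ with $W\in\cW_0$, and all modules spanned by vectors $\ep_S$ with pairwise disjoint supports (including the zero module).

The problem $\Pi_X$ has degree $\nu!$ and four kinds of symbols. In (3) and (4), $A$ ranges over the $a$-element sets with $\Delta\subseteq A\subseteq\Omega$.
\begin{enumerate}
\item For each subgroup $H\leq G$, there is a field symbol $F_H$ of dimension $[G:H]$. We require $F_H\subset F_{H'}$ for $H'\subsetneq H$. Abbreviate $F_A\coloneqq F_{G_A}$, for any subset $A$ of $\Omega$.
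\item For each $H\leq G$ and each $s\in\Omega$ not fixed by $H$, there is a symbol $P_{H,s}$ of dimension $[G:H]+1$. We require
\[
F_H\subset P_{H,s}\subset F_{H_s},\qquad P_{H,s}\subset P_{H',s}\ \text{ for }H'\subsetneq H\text{ not fixing }s.
\]
\item For each $A$ and each $W\in\cW$, there is a symbol $V_{A,W}$ of dimension $[G:G_A]+\rk W$. Here $V_{A,0}$ is another name for $F_A$, and $V_{A,\la\ep_s\ra}$ is another name for $P_{G_A,s}$. We require
\[
V_{A,W}\subset V_{A,W'}\ \text{ for }W\subsetneq W',\qquad V_{A,\la\ep_S\ra}\subset F_{G_A\cap G_S}\ \text{ for }\emptyset\neq S\subseteq\Delta.
\]
\item For each $A$ and each injection $\iota\colon[r]\to\Delta$, there is a symbol $Y_{A,\iota}$ of dimension $[G:G_A]+d$, and there are symbols $Z_{A,\iota,i}$ of dimension $[G:G_A]+1$ for $0\leq i\leq d+1$. We require
\[
F_A\subset Z_{A,\iota,i}\subset Y_{A,\iota},\qquad Z_{A,\iota,i}\subset V_{A,\iota W_i}.
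\]
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:to-incidence}(1)]
Let $M/L$ be Galois with group $G$. The conjugates of a primitive element of the fixed field of a point stabilizer give distinct elements $\theta_s\in M$, for $s\in\Omega$, with $\sigma\theta_s=\theta_{\sigma s}$ for all $\sigma\in G$. Let $\theta\colon L^\Delta\to M$ be the linear map with $\ep_s\mapsto\theta_s$. Set
\[
F_H\coloneqq M^H,\qquad P_{H,s}\coloneqq M^H+L\theta_s,\qquad V_{A,W}\coloneqq F_A+\theta(W_L).
\]
The $\theta_s$ with $s\in\Delta$ are $L$-linearly independent modulo $F_A$. Indeed, if $\sum c_s\theta_s\in F_A$, then applying the transposition of $s$ with a point $t\in A\setminus\Delta$ gives $c_s(\theta_s-\theta_t)=0$. So these spaces have the right dimensions, and they clearly satisfy the inclusions in (1)--(3).

Since $X(L)\neq\emptyset$, Lemma~\ref{lem:quadrics} gives nonzero vectors $w_i\in(W_i)_L$ spanning a space of dimension $d$. We complete the solution by setting $Z_{A,\iota,i}\coloneqq F_A+L\theta(\iota w_i)$ and $Y_{A,\iota}\coloneqq\sum_iZ_{A,\iota,i}$.
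\end{proof}

\subsection{Every solution of $\Pi_X$ yields a point of $X$}
We will repeatedly use the following consequence of the multiplicativity of degrees:
\begin{equation}\label{eqn:persist}
\text{if a prime $p$ divides $[F(\xi):F]$ and $p\nmid[E:F]$, then $p$ divides $[E(\xi):E]$; in particular $\xi\notin E$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:to-incidence}(2)]
Fix a solution in an arbitrary extension $M/L$ of degree $\nu!$, and use each symbol to denote the space assigned to it. We do not know that $G$ acts on $M$. We know only that the $F_H$ are fields with $[F_{H'}:F_H]=[H:H']$ for $H'\leq H$.

Write $P_{H,s}=F_H\oplus L\xi_{H,s}$. Since $\xi_{H,s}\in F_{H_s}\setminus F_H$, its degree over $F_H$ is greater than $1$ and divides $[H:H_s]$, the size of the $H$-orbit of $s$.

\noindent\textbf{Part A: choosing the set $A$.}
Let $B_0\subseteq\Omega\setminus\Delta$ have $b-1$ elements, let $s\in\Delta$, and put $B=B_0\cup\{s\}$. The degree of $\xi_{G_B,s}$ over $F_B$ is a divisor of $b$ greater than $1$. Choose a prime factor $q(B_0,s)\in\{q_1,q_2\}$ of this degree, and color $B_0$ by the tuple $(q(B_0,s))_{s\in\Delta}$. By the choice of $\nu$, there are a set $\Omega_0\subseteq\Omega\setminus\Delta$ of size $a+b$ and primes $q(s)$ such that $q(B_0,s)=q(s)$ whenever $B_0\subseteq\Omega_0$.

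Let $A$ be the union of $\Delta$ and any $a-\kappa$ points of $\Omega_0$. For $s\in\Delta$, put $\xi_s\coloneqq\xi_{G_A,s}$, and choose a prime factor $p(s)\in\{p_1,p_2,p_3\}$ of the degree of $\xi_s$ over $F_A$.

\noindent\textbf{Part B: the $\xi_s$ with $s\in\Delta$ are $L$-linearly independent modulo $F_A$.}
Fix $s\in\Delta$. Put $p=p(s)$ and $q=q(s)$, and let $N$ be given by Lemma~\ref{lem:primes}. Since $N\leq a-\kappa$ and $|\Omega_0\setminus A|\geq b$, we can choose $B_0\subseteq\Omega_0$ of size $b-1$ so that $B\coloneqq B_0\cup\{s\}$ meets $A$ in exactly $N$ points. Put $\eta\coloneqq\xi_{G_B,s}$. By Part A, its degree over $F_B$ is divisible by $q$.

Let $H\coloneqq G_A\cap G_B$, and let $H'\leq H$ be the subgroup fixing every point of $\Delta\setminus\{s\}$. These points lie in $A\setminus B$, so
\[
[G_A:H]=\binom aN\binom{\nu-a}{b-N},\qquad[G_B:H']=\binom bN\binom{\nu-b}{a-N}\prod_{i\in[\kappa-1]}(a-N-i).
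\]
By Lemma~\ref{lem:primes} and \eqref{eqn:outside}, the first index is prime to $p$ and the second is prime to $q$. So \eqref{eqn:persist} gives
\[
\xi_s\notin F_H\qquad\text{and}\qquad\eta\notin F_{H'}.
\]
As $N\geq2$, the group $H$ does not fix $s$. The space $P_{H,s}$ contains $\xi_s$ and $\eta$, and it contains $F_H$ with codimension one. Hence
\begin{equation}\label{eqn:eta}
\eta\in P_{H,s}=F_H+L\xi_s\subseteq F_{H'}+L\xi_s.
\end{equation}
It follows that $\xi_s\notin F_{H'}$. On the other hand, $F_{H'}$ contains $F_A$, and it contains $\xi_t$ for every $t\in\Delta\setminus\{s\}$, because $H'\leq(G_A)_t$. Thus $\xi_s\notin F_A+\sum_{t\neq s}L\xi_t$, as required.

\noindent\textbf{Part C: $M/L$ is not abelian.}
Keep the notation of Part B. By \eqref{eqn:eta} and \eqref{eqn:persist}, the degree $[F_H(\xi_s):F_H]$ is divisible by $q$. If $M/L$ were abelian, then $F_A(\xi_s)/F_A$ would be Galois. This degree would then divide $[F_A(\xi_s):F_A]$, which divides $a$. But $q\nmid a$.

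\noindent\textbf{Part D: finding a projective frame.}
By Part B and a count of dimensions, $V_{A,\ZZ^\Delta}=F_A\oplus\bigoplus_{s\in\Delta}L\xi_s$. Identify $V_{A,\ZZ^\Delta}/F_A$ with $L^\Delta$ by $\xi_s\mapsto\ep_s$, and put $W^*\coloneqq V_{A,W}/F_A\subseteq L^\Delta$ for $W\in\cW$. The map $W\mapsto W^*$ preserves inclusions, and $\dim W^*=\rk W$. Also $(\ZZ^S)^*=L^S$ for all $S\subseteq\Delta$.

Call distinct $s,t\in\Delta$ \emph{adjacent} if the line $\la\ep_s+\ep_t\ra^*\subseteq L^{\{s,t\}}$ is neither of the two coordinate axes. Since $\kappa=r(p_1+p_2+p_3)$, there is a prime $p\mid a$ for which $\Delta_p\coloneqq\{s\in\Delta:p(s)=p\}$ has at least $rp$ elements.

\noindent\textbf{Claim: every $p$-element subset $S\subseteq\Delta_p$ contains two adjacent points.}
Let $\zeta=(\zeta_s)\in L^S$ span $\la\ep_S\ra^*$. The space $V_{A,\la\ep_S\ra}$ lies in $F_{G_A\cap G_S}$, whose degree over $F_A$ is
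\[
\binom ap\equiv\frac ap\not\equiv0\pmod p.
\]
By \eqref{eqn:persist}, this space contains no $\xi_s$ with $s\in S$. So $\zeta$ has two nonzero coordinates $\zeta_s$ and $\zeta_t$. Let $W\in\cW$ be spanned by $\ep_s+\ep_t$ and the $\ep_u$ with $u\in S\setminus\{s,t\}$. Then $W^*$ has dimension $p-1$, and it contains $\zeta$ and these $\ep_u$, so it is their span. Therefore
\[
\la\ep_s+\ep_t\ra^*\subseteq W^*\cap L^{\{s,t\}}=L(\zeta_s\ep_s+\zeta_t\ep_t),
\]
which proves the claim.

If every point of $\Delta_p$ had at most $r-2$ neighbors, a greedy choice would give $p$ pairwise nonadjacent points of $\Delta_p$. So there is an injection $\iota\colon[r]\to\Delta$ such that $\iota(0)$ is adjacent to $\iota(i)$ for all $0<i<r$. After multiplying each $\xi_{\iota(i)}$ with $i>0$ by an element of $L^\times$, we may assume that $\la\ep_{\iota(0)}+\ep_{\iota(i)}\ra^*$ is spanned by $\ep_{\iota(0)}+\ep_{\iota(i)}$.

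\noindent\textbf{Part E: finding a point of $X$.}
Identify $L^{\iota([r])}$ with $L^r$. The map $W\mapsto(\iota W)^*$ on $\cW_0$ satisfies the hypotheses of Lemma~\ref{lem:staudt}, so $(\iota W_i)^*=(W_i)_L$ for $0\leq i\leq d+1$. Thus $Z_{A,\iota,i}/F_A$ is a line in $(W_i)_L$. All of these lines lie in the $d$-dimensional space $Y_{A,\iota}/F_A$. By Lemma~\ref{lem:quadrics}, $X(L)\neq\emptyset$.
\end{proof}

\section{Undecidability of bounds on successive minima}\label{sec:orders}

We now combine the previous two sections over $L=\QQ$. The passage from affine to projective equations in the next lemma is a known device; see \cite[\S7.4]{Mat}.

\begin{lemma}\label{lem:projective}
Given an integer polynomial $f$ of degree at most $D$ in $N$ variables, one can compute a scheme $X\subseteq\PP^{d-1}_\ZZ$, cut out by $c$ quadratic forms, such that $X(\QQ)\neq\emptyset$ if and only if $f$ has a rational zero. The numbers $d$ and $c$ depend only on $N$ and $D$.
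\end{lemma}
\begin{proof}
Introduce a variable for each nonconstant monomial of degree at most $D$. Then $f=0$ becomes a system of equations of degree at most $2$ in variables $x_1,\dots,x_e$. Homogenize each equation to degree $2$ with a variable $x_0$, and add six variables and the two equations
\[
u^2-2v^2=x_0^2,\qquad x_1^2+\dots+x_e^2+w_1^2+w_2^2+w_3^2+w_4^2=u^2.
\]
A rational solution with $x_0=0$ has $u=v=0$, and so is zero. Hence every point of $X(\QQ)$ gives a zero of $f$. Conversely, given a zero of $f$, take $x_0=1$, choose a solution of $u^2-2v^2=1$ with $u^2\geq\sum_{i\geq1}x_i^2$, and apply the four squares theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $X$ be given by Lemma~\ref{lem:projective}. Apply Theorem~\ref{thm:to-incidence} to $X$, and then Theorem~\ref{thm:to-inequality} to $\Pi_X$. This gives $n=\nu!\,\ell$ and vectors $\bz,\bmu$. Put $\bx\coloneqq\bz/(2\sum_iz_i)$.

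$(1)\Rightarrow(2)$. Let $M/\QQ$ be a Galois extension with group $S_\nu$, and put $K=M(\sqrt[\ell]2)$. This field has degree $n$, because $\ell\nmid\nu!$. By Theorem~\ref{thm:to-incidence}, $\Pi_X$ has a solution in $M/\QQ$. So $\bz$ is a profile of $K/\QQ$, and $\bx\in\Spe(\Sigma_n)$ by Lemma~\ref{lem:orders}(2).

$(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(4)$. Since $\bmu\cdot\bx>0$, some $\by\in\Spe(\Sigma_n)$ has $\bmu\cdot\by>0$. Take distinct orders with $p_\cO\to\by$. Their discriminants tend to infinity in absolute value, by Hermite's theorem. Along this sequence the left side of \eqref{eqn:ineq} is $|\Disc(\cO)|^{\bmu\cdot\by+o(1)}$, which is unbounded.

$(4)\Rightarrow(1)$. Some order satisfies $\sum_i\mu_i\log(\sqrt n\,\lambda_i(\cO))>0$. By Lemma~\ref{lem:orders}(1) and Theorem~\ref{thm:to-inequality}, $\Pi_X$ has a solution in a subfield of $\cO\otimes\QQ$. By Theorem~\ref{thm:to-incidence}, $X(\QQ)\neq\emptyset$.
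\end{proof}

The proof shows that these inequalities either hold with the constant $n^{-\sum\mu_i/2}$ or fail by a power of the discriminant. So nothing changes if we allow a factor $|\Disc(\cO)|^\epsilon$, for every $\epsilon>0$, on the right side of \eqref{eqn:ineq}.

\begin{theorem}[Bhargava, Burungale {\cite[Corollary 1.2(3)]{BB}}]\label{thm:h10}
There is an integer $N$ such that no algorithm decides whether a polynomial of degree at most $4$ in $N$ variables, with integer coefficients, has a rational zero.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable} and Corollary~\ref{cor:spectrum}]
Apply Theorem~\ref{thm:universal} to the polynomials in Theorem~\ref{thm:h10}. The numbers $d$ and $c$ of Lemma~\ref{lem:projective} are the same for all of them, and hence so is $m\coloneqq\nu!$. Every resulting degree is therefore $m$ times a prime. An algorithm as in Theorem~\ref{thm:undecidable} would decide condition (4) of Theorem~\ref{thm:universal}, and an algorithm as in Corollary~\ref{cor:spectrum} would decide condition (2) or (3). Each of these contradicts Theorem~\ref{thm:h10}.
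\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Apply the proof of Theorem~\ref{thm:universal} to any $f$ with a rational zero. Then \eqref{eqn:ineq} fails in degree $n$. If $K/\QQ$ is abelian of degree $n$, then $\Pi_X$ has no solution in a subfield of $K$, by Theorem~\ref{thm:to-incidence}(2). So $\bmu\cdot\by\leq0$ for every profile of $K/\QQ$. By Lemma~\ref{lem:orders}(1), every order in $K$ satisfies $\prod_i\lambda_i^{\mu_i}\leq n^{-\sum\mu_i/2}$.
\end{proof}

\section{Inequalities between scrollar invariants of curves}\label{sec:curves}

Finally we take $L=\Bbbk(t)$ and prove Theorem~\ref{thm:curves}. The following lemma replaces Lemma~\ref{lem:orders}.

\begin{lemma}\label{lem:covers}
Let $\Bbbk$ be a field.
\begin{enumerate}
\item The scrollar invariants $(e_1,\dots,e_{n-1})$ of a cover $C\to\PP^1_\Bbbk$ form a profile of $\Bbbk(C)/\Bbbk(t)$.
\item Let $K/\Bbbk(t)$ be an extension of degree $n$ such that $K\otimes_\Bbbk\overline\Bbbk$ is a field, and let $\bz\in\ZZ^{n-1}$ be a profile of it. There is an integer $\delta$ such that, for every integer $T\geq1$, some degree $n$ cover over $\Bbbk$ has $e_i=Tz_i+\delta$ for $1\leq i<n$.
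\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $v_i$ be a nonzero rational section of the $i$th summand of $\pi_*\cO_C$, with $v_0=1$. If $e_k>e_i+e_j$, then $\Hom(\cO_{\PP^1}(-e_i-e_j),\cO_{\PP^1}(-e_k))=0$, so $c_{ij}^k=0$. Now apply Lemma~\ref{lem:cones}.

(2) Choose $\cB$ with $\bz\in\Cone(\cB)$, and scale $v_1,\dots,v_{n-1}$ so that all $c_{ij}^k$ lie in $\Bbbk[t]$. Let $\delta\geq1$ bound their degrees. Put $e_0=0$ and $e_i=Tz_i+\delta$ for $i\geq1$. By \eqref{eqn:cone}, every nonzero $c_{ij}^k$ has degree at most $e_i+e_j-e_k$. Hence $\bigoplus_i\Bbbk[t]v_i$ and $\bigoplus_i\Bbbk[t^{-1}]t^{-e_i}v_i$ are subrings of $K$, and they glue to a sheaf of algebras isomorphic as a module to $\bigoplus_i\cO_{\PP^1}(-e_i)$. Its relative spectrum is finite of degree $n$ over $\PP^1$, and it is geometrically integral because $K\otimes_\Bbbk\overline\Bbbk$ is a field.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
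After a Veronese embedding, we may assume that $X\subseteq\PP^{d-1}_\ZZ$, with $d\geq2$, is cut out by quadratic forms. Apply Theorem~\ref{thm:to-incidence} and then Theorem~\ref{thm:to-inequality} to obtain $n=\nu!\,\ell$, $\bz$, and $\bmu$. None of these depends on $\Bbbk$. Since $X$ is projective, it has a $\Bbbk(t)$-point if and only if it has a $\Bbbk$-point.

Suppose some degree $n$ cover over $\Bbbk$ has $\sum\mu_ie_i>0$. By Lemma~\ref{lem:covers}(1) and Theorem~\ref{thm:to-inequality}, $\Pi_X$ has a solution in an extension of $\Bbbk(t)$. By Theorem~\ref{thm:to-incidence}(2), $X(\Bbbk(t))\neq\emptyset$.

Conversely, suppose $X(\Bbbk)\neq\emptyset$. Over every field $\Bbbk$, there is a Galois extension $M/\Bbbk(t)$ with group $S_\nu$ that is regular over $\Bbbk$ \cite[\S16.2]{FJ}. Put $K=M(t^{1/\ell})$. Since $\ell\nmid\nu!$, the polynomial $x^\ell-t$ remains irreducible over the field $M\otimes_\Bbbk\overline\Bbbk$. So $K/\Bbbk(t)$ has degree $n$, and $K\otimes_\Bbbk\overline\Bbbk$ is a field. By Theorems~\ref{thm:to-incidence}(1) and~\ref{thm:to-inequality}, $\bz$ is a profile of $K/\Bbbk(t)$. The covers of Lemma~\ref{lem:covers}(2) then satisfy
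\[
\sum_i\mu_ie_i=T(\bmu\cdot\bz)+\delta\sum_i\mu_i,
\]
which is positive for large $T$.
\end{proof}

\end{document}
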